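\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}

\title{Propensity score matching for time-varying treatments:\\ a one-dimensional score and inference for the marginal hazard ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propensity score matching works because one scalar can replace all confounders of a treatment given once. We show that one scalar per visit also suffices for sustained treatments under time-varying confounding and informative dropout. It is the increment of the inverse cumulative probability of adherence. This is the coarsest valid matching variable, and both the current and the cumulative propensity score can fail. For sequential matching on it with any fixed number $M$ of matches, we prove root-$n$ asymptotic normality for regime means and for the marginal hazard ratio, with known or estimated scores. Covariates may have any dimension, and no smoothness of outcome regressions is needed. The variance is explicit and has a simple consistent estimator. The limiting mean squared weight is at most $1+1/M$ times that of inverse probability weighting, whatever the number of visits.
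\end{abstract}

\section{Introduction}

The marginal hazard ratio compares the survival of a population under two treatment strategies. These strategies often last for years. Patients start, stop and drop out in response to measurements that predict survival and are themselves affected by earlier treatment. Baseline adjustment cannot remove such time-varying confounding (Robins, 1986). The standard remedy is inverse probability weighting (IPW) of a marginal structural Cox model (Hern\'an et al., 2000).

For a treatment given once, many analysts prefer propensity score matching (PSM). It needs no outcome model, and it imputes only outcomes that were observed. Its theory has two parts. Rosenbaum and Rubin (1983) reduced the confounders to one scalar, and Abadie and Imbens (2006, 2016) found the limit law of nearest neighbor matching on it. Wang et al.\ (2019) carried this theory to the marginal hazard ratio, for one treatment decision and non-informative censoring. The reduction to one dimension matters, because matching on several continuous variables generally leaves a bias that spoils root-$n$ inference.

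To our knowledge, neither part has been available for sustained strategies. Risk-set matching (Li et al., 2001; Lu, 2005; reviewed by Thomas et al., 2020) targets effects among initiators, which differ from the marginal contrast (Karim, 2026). Score reductions for the marginal contrast carry the scores of earlier visits forward, so their dimension grows with time (Lechner, 2004; Achy-Brou et al., 2010; Chen et al., 2024). Lechner's sequential matching is the closest predecessor of our procedure. Giegrich et al.\ (2023) prove consistency of nearest neighbor resampling on the full state. Jiang et al.\ (2026) select a matched subsample by optimization. They give conditions for consistency, and prove normality for the matched-sample mean under an oracle reference design.

This article supplies both parts. At each visit, a subject who leaves a regime passes his or her accumulated weight to $M$ subjects who stay. Let $e_t$ be the probability of staying at visit $t$ and $\pi_t=e_1\cdots e_t$. We show that the matches should be close in
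\[
s_t=\frac1{\pi_t}-\frac1{\pi_{t-1}},\qquad\text{or equivalently in}\qquad b_t=-\log s_t=\operatorname{logit}e_t+\log\pi_{t-1}.
\]
Subjects with equal $b_t$ need not be exchangeable. The score balances only the total weight that is moved, and this weaker requirement is why one dimension is enough. We then derive the limit law, bound the cost of matching uniformly in the number of visits, and give a variance estimator. With one visit we recover the limit laws of Wang et al., without their Lipschitz conditions on the outcome.

Several ingredients are borrowed. Passing on the weight of censored subjects goes back to Efron (1967), with covariate-based versions by Malani (1995) and Hsu and Taylor (2009). The factor $s_t$ appears in augmented IPW (Robins and Rotnitzky, 1992), and Bang and Robins (2005) use $1/\pi_t$ as a regressor. Lin et al.\ (2023) read match counts as density ratios. Our treatment of estimated scores adapts the likelihood and rounding argument of Andreou and Werker (2012) and Abadie and Imbens (2016). The usual martingale representation of a matching estimator does not apply directly, since one subject can receive and pass on weight at several visits. We instead show that the graph of possible matches has few cycles involving different visits, and obtain normality from second differences in the spirit of Chatterjee (2008).

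Section 2 sets out the model and Section 3 the estimator. Section 4 states the main results, Section 5 treats variance estimation, and Section 6 discusses limitations. Proofs of the asymptotic results are in the Appendix.

\section{Notation, Model, and Assumptions}

\subsection{Potential outcomes and the causal PH model}

Subjects are seen at $K$ visits, the first at time zero, and are followed until time $\tau$. A regime prescribes a treatment at each visit, possibly as a function of the history. We compare two regimes $a=0,1$, where regime $a$ starts with the binary treatment $a$. ``Never treat'' and ``always treat'' are the leading example.

Let $O^{(a)}$ be the record that a subject would have under regime $a$ without dropout. It contains the covariates, the follow-up time $U\le\tau$ and the event indicator $\Delta$. Write $P^a$ and $\E^a$ for its law and expectation. Put $y_a(u)=P^a(U\ge u)$, $N_a(u)=P^a(U\le u,\Delta=1)$ and
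\begin{equation}\label{cox}
Q(\beta,u)=\frac{e^\beta y_1(u)}{y_0(u)+e^\beta y_1(u)},\qquad
G(\beta)=\sum_{a=0}^1\int_0^\tau\{a-Q(\beta,u)\}\,\de N_a(u).
\end{equation}
We define $\beta_0$ as the root of $G$. Under the causal proportional hazards (PH) model $\lambda_a(u)=\lambda_0(u)e^{\beta_0a}$, with any remaining censoring independent of the event time, it is the log marginal hazard ratio. The results hold for this root whether or not the model does.

\subsection{Observed data and identification assumptions}

We observe independent and identically distributed records $O_1,\dots,O_n$. The following quantities depend on the regime, and we show the superscript $a$ only when needed.

Let $H_t$ be the history just before the decision at visit $t$. Let $H_t^-$, the \emph{past}, be the part that ends with the decision at visit $t-1$; $H_1^-$ is empty. Let $R_t$ indicate adherence through visit $t$, with $R_0=1$. From the second visit on, dropout at a visit counts as non-adherence. Let $J_t$, a function of $H_t$, indicate that the subject is \emph{at risk}: $R_{t-1}=1$ and follow-up has not ended. If $J_t=0$, then $R_t=R_{t-1}$. Everyone is at risk at the first visit, and $R_1^0+R_1^1=1$. The indicators of a \emph{donor} and a \emph{leaver} are
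\[
D_t^+=J_tR_t,\qquad D_t^-=J_t(1-R_t).
\]
Put $e_t=P(R_t=1\mid H_t)$ if $J_t=1$, and $e_t=1$ otherwise. With $\pi_0=1$, define $\pi_t$ and $s_t=(1-e_t)/\pi_t$ as above, and $b_t=-\log s_t$ when $J_t=1$.

\begin{assumption}[Consistency]
The observed record agrees with $O^{(a)}$ as long as the subject adheres to regime $a$.
\end{assumption}
\begin{assumption}[Sequential unconfoundedness]
Given $H_t$ and $J_t=1$, $R_t$ is independent of $O^{(a)}$.
\end{assumption}
\begin{assumption}[Positivity]
For some $\underline c>0$, $P(J_t=1)\ge\underline c$, and $\underline c\le e_t\le1-\underline c$ when $J_t=1$.
\end{assumption}

These give the usual formula $\E^af=\E\{R_Kf(O)/\pi_K\}$. Our regularity condition concerns the scores alone. We write $|B|$ for Lebesgue measure.

\begin{assumption}[Continuous scores]
For each visit and regime:
(i) $P(J_t=1,b_t\in B\mid H_t^-)\le C|B|$ for all Borel sets $B$;
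(ii) the measure $P(D_t^+=1,b_t\in\cdot)$ has a density $\nu_t$ whose square root has total variation at most $C$.
\end{assumption}

Part (i) asks that each visit bring new continuous information, such as a laboratory value. Given (i), part (ii) holds if $\nu_t$ has finitely many monotone pieces. The density may jump or vanish.

\section{The sequential PSM estimator}

Consider first exact matching in an infinite population, on some function $C_t$ of $H_t$. Start from $w_0=1$. Within each level of $C_t$, share the weight of the leavers equally among the donors:
\[
w_t=R_tw_{t-1}+D_t^+\,\frac{\E(D_t^-w_{t-1}\mid C_t)}{\E(D_t^+\mid C_t)}.
\]
The weighted population has the law of regime $a$ through visit $t$ exactly when $w_t=R_t/\pi_t$.

\begin{theorem}\label{t:score}
Under Assumptions 1--3, $w_t=R_t/\pi_t$ for all $t$ if and only if, for all $t$, $s_t$ is almost surely a function of $C_t$ among subjects at risk.
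\end{theorem}

\begin{proof}
The key identity is
\begin{equation}\label{key}
\E(D_t^-/\pi_{t-1}\mid H_t)=s_t\,\E(D_t^+\mid H_t).
\end{equation}
If the weights are correct through visit $t-1$, it shows that a donor receives $\E(s_t\mid D_t^+=1,C_t)$. The donor needs $s_t$. Induction and positivity complete the proof.
\end{proof}

The two obvious scores fail. Let $K=2$, let $X$ be a fair binary baseline covariate, and let $e_1=1/2$ for $X=0$ and $e_1=1/4$ for $X=1$. If $e_2=1/2$ for everyone, matching on $e_t$ gives $X=1$ total weight $5/12$ instead of $1/2$. If $e_2=1/4$ for $X=0$ and $e_2=1/2$ for $X=1$, matching on $\pi_t$ gives $9/16$.

The sample procedure is as follows.
\begin{description}
\item[Step 1.] For each regime and visit, compute the true or fitted score $b_t$ of every subject at risk.
\item[Step 2.] Set $w_{0,j}=1$ for all $j$. For $t=1,\dots,K$, let $\mathcal J_{t,i}$ be the $M$ donors nearest to leaver $i$ in $b_t$, chosen with replacement, and put
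\[
Z_{t,j}=\frac1M\sum_iD^-_{t,i}\,w_{t-1,i}\,I(j\in\mathcal J_{t,i}),\qquad w_{t,j}=R_{t,j}w_{t-1,j}+Z_{t,j}.
\]
If there are fewer than $M$ donors, put $Z_{t,j}=0$.
\item[Step 3.] Estimate $\E^af$ by $\widehat\mu^a(f)=n^{-1}\sum_jw^a_{K,j}f(O_j)$. Substitute these estimates of $y_a$ and $N_a$ in \eqref{cox} to obtain $\widehat Q$ and $G_n$, and solve $G_n(\widehat\beta)=0$.
\end{description}
Step 3 is a weighted Cox regression on the regime indicator. For $K=1$ it is the estimator of Wang et al.\ (2019), with distances on the logit scale.

\section{Main Results}

Throughout, $K$ and $M\ge1$ are fixed. Let $f_0,f_1$ be bounded measurable functions, and put
\[
\psi=\E^0f_0+\E^1f_1,\qquad\widehat\psi=\widehat\mu^0(f_0)+\widehat\mu^1(f_1).
\]

\subsection{Asymptotic results with known propensity scores}

For each regime, with $f=f_a$, define
\begin{equation}\label{V}
V=R_Kf(O)+\sum_tD_t^-m_t(b_t),\qquad m_t(b)=\E(V\mid D_t^+=1,b_t=b).
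\end{equation}
This is a backward recursion, because on $\{D_t^+=1\}$ the variable $V$ involves only $m_u$ with $u>t$. Put
\begin{align*}
\varepsilon_t&=D_t^+\{V-m_t(b_t)\},\qquad\varphi=V+\sum_ts_t\varepsilon_t,\\
r_t(b)&=\E\Big\{\varepsilon_t^2+\frac1M\sum_{u>t}D_u^-r_u(b_u)\ \Big|\ D_t^+=1,b_t=b\Big\}.
\end{align*}

\begin{theorem}\label{t:clt}
Suppose that Assumptions 1--4 hold and the true scores are used.
\begin{enumerate}
\item[(i)] For every $\eta>0$, $\ \sup_{|f|\le1}|\E\widehat\mu^a(f)-\E^af|=O(n^{-2/3+\eta})$.
\item[(ii)] $n^{1/2}(\widehat\psi-\psi)\to\N(0,\sigma^2)$ in distribution, where
\[
\sigma^2=\var(\varphi^0+\varphi^1)+\Xi^0+\Xi^1,\qquad
\Xi^a=\frac1{2M}\sum_{t=1}^K\E^a\{s_t(1+e_t)\,r_t(b_t)\}.
\]
\end{enumerate}
\end{theorem}

Part (i) says that, on average, the matched sample reproduces the counterfactual law of the whole trajectory to within $o(n^{-1/2})$ in total variation. To interpret part (ii), use $1+s_1+\dots+s_t=1/\pi_t$ to write
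\begin{equation}\label{aipw}
\varphi=\frac{R_Kf(O)}{\pi_K}-\sum_tJ_t\frac{R_t-e_t}{\pi_t}\,m_t(b_t).
\end{equation}
This is the augmented IPW estimating function with working regressions $m_t$, so $\Xi^a$ is the added cost of matching. For $K=1$, $\Xi^a=\E\{(1/e_1-e_1)r_1\}/(2M)$, which gives the variance $V_G$ of Wang et al.

One might expect this cost to compound over visits. It does not. Let $\kappa=\E(R_K/\pi_K^2)$ be the mean squared IPW weight of regime $a$.

\begin{theorem}\label{t:cost}
Under the conditions of Theorem \ref{t:clt}, $n^{-1}\sum_jw_{K,j}^2$ converges in probability to a constant $\kappa_M$, and for every $K$,
\[
\kappa\le\kappa_M\le\kappa+\frac{\kappa-1}M .
\]
For $M=1$, $\kappa_1=\kappa+\frac12\sum_t\E^a\{s_t(1+e_t)\}$. If $0\le f_a\le1$, then $\Xi^a\le(\kappa-1)/(4M)$.
\end{theorem}

Thus even one match keeps at least half the effective sample size $n/\kappa$ of IPW. The factor two is sharp: since $\sum_t\E^as_t=\kappa-1$, the ratio $\kappa_1/\kappa$ approaches 2 when all $e_t$ are near one and $\kappa$ is large.

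\subsection{Asymptotic results with estimated propensity scores}

Suppose that $\operatorname{logit}e_t=X_t^\T\theta_0$ for subjects at risk, where $X_t\in\mathbb R^d$ is a function of $H_t$ and the regime, with $X_1^0=-X_1^1$. Coefficients may be shared across visits or specific to them. The likelihood score is $\dot\ell=\sum_tJ_tX_t(R_t-e_t)$, computed in the regime that the subject started. Let $\I=\E(\dot\ell\dot\ell^\T)$. Let $P_\theta$ be the law obtained by changing $\theta_0$ to $\theta$ and keeping all other conditional laws. This change does not affect $P^a$.

\begin{assumption}[Logistic model]
The $X_t$ are bounded, $\I$ is nonsingular and $P(J_t=1)>0$. For each visit and regime, some coordinate of $X_t$ with a nonzero coefficient has a density bounded by $C$, given $H_t^-$, $J_t=1$ and the other coordinates. Assumption 4(ii) holds for $b_t(\theta)$ under $P_\theta$, uniformly for $\theta$ near $\theta_0$.
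\end{assumption}

This implies Assumptions 3 and 4 uniformly near $\theta_0$. The last clause holds if the conditional density $p$ of that coordinate is absolutely continuous on $\mathbb R$ with $\int(p')^2/p\le C$. Indeed, convexity of Fisher information then bounds $\int(\nu_t')^2/\nu_t$, and $\nu_t$ has bounded support.

Let $\widehat\theta$ be the maximum likelihood estimator, and $\widetilde\theta$ the nearest point of $\alpha_nn^{-1/2}\mathbb Z^d$. Here $\alpha_n\to0$ and $\log(1/\alpha_n)=o(\log n)$; for example, $\alpha_n=1/\log n$. The rounding error is of smaller order than the standard error, and it leaves no trace in the limit.

\begin{theorem}\label{t:est}
Under Assumptions 1, 2 and 5, with matching on $b_t(\widetilde\theta)$,
\[
n^{1/2}(\widehat\psi-\psi)\to\N(0,\widetilde\sigma^2),\qquad
\widetilde\sigma^2=\sigma^2-c^\T\I^{-1}c,\qquad c=\E\{(\varphi^0+\varphi^1)\dot\ell\}.
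\]
\end{theorem}

As for a single decision, estimating the scores never increases the asymptotic variance. For $K=1$, $c$ is the covariance vector of Wang et al., with the minus sign between the two arms that appears in their proof.

\subsection{The marginal hazard ratio}

Write $Q=Q(\beta_0,\cdot)$, $\de\Lambda_0=\de(N_0+N_1)/(y_0+e^{\beta_0}y_1)$ and $A_0=\int_0^\tau Q(1-Q)\,\de(N_0+N_1)$, and take
\begin{equation}\label{fa}
f_a(O)=\Delta\{a-Q(U)\}-e^{\beta_0a}\int_0^U(a-Q)\,\de\Lambda_0 .
\end{equation}

\begin{theorem}\label{t:cox}
Suppose that, under each $P^a$, $U$ has no atom below $\tau$, $P^a(\Delta=1)>0$ and $P^a(U=\tau)=P^a(U=\tau,\Delta=0)>0$. Under the conditions of Theorem \ref{t:clt},
\[
n^{1/2}(\widehat\beta-\beta_0)\to\N(0,\sigma^2/A_0^2),
\]
where $\sigma^2$ is computed from \eqref{fa}. Under the conditions of Theorem \ref{t:est}, the same holds with $\widetilde\sigma^2$.
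\end{theorem}

\section{Residual-based inference}

The ordinary bootstrap can fail for matching even when $K=1$ (Abadie and Imbens, 2008). The following estimator needs no resampling and is never negative.
\begin{description}
\item[Step 1.] Divide the real line into fixed bins of width $n^{-1/5}$. For $t=K,\dots,1$, let $\widehat m_t$ be the mean of $\widehat V$ over the visit-$t$ donors in each bin of $b_t$, or zero if there are none. Here $\widehat V$ is given by \eqref{V} with $\widehat m$ in place of $m$.
\item[Step 2.] Compute $\widehat\zeta_j=\sum_a\big[\widehat V^a_j+\sum_tZ^a_{t,j}\{\widehat V_j^a-\widehat m^a_t(b^a_{t,j})\}\big]$.
\item[Step 3.] Regress $\widehat\zeta_j$ by least squares on an intercept and, if the scores are estimated, on $\dot\ell(O_j;\widetilde\theta)$. Let $\widehat\sigma^2$ be the mean squared residual.
\end{description}

\begin{theorem}\label{t:var}
The estimator $\widehat\sigma^2$ is consistent for $\sigma^2$ in the setting of Theorem \ref{t:clt}, and for $\widetilde\sigma^2$ in that of Theorem \ref{t:est}. In the setting of Theorem \ref{t:cox}, this remains true with plug-in estimates of \eqref{fa}. If the limiting variance is positive, the Wald interval for $\beta_0$ with standard error $\widehat\sigma/(n^{1/2}\widehat A_0)$ has asymptotically nominal coverage.
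\end{theorem}

\section{Discussion and future studies}

Adding the offset $\log\pi_{t-1}$ to the logit of the propensity score, and passing accumulated weights forward, extends PSM to sustained regimes. The matching remains one-dimensional and needs no outcome model.

The results have limits. The bounds in Theorem \ref{t:cost} hold for every $K$, but the limit theorems keep $K$ fixed and do not cover continuous time. Without Assumption 4(i), the same subjects can be neighbors at several visits, and the variance formula need not hold. Theorem \ref{t:est} needs a correct model, and we have not removed its rounding step. The estimator is not semiparametrically efficient in general. Finally, we have not studied finite-sample performance by simulation.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica}, 74:235--267.

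Abadie, A. and Imbens, G. W. (2008). On the failure of the bootstrap for matching estimators. \emph{Econometrica}, 76:1537--1557.

Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica}, 84:781--807.

Achy-Brou, A. C., Frangakis, C. E., and Griswold, M. (2010). Estimating treatment effects of longitudinal designs using regression models on propensity scores. \emph{Biometrics}, 66:824--833.

Andreou, E. and Werker, B. J. (2012). An alternative asymptotic analysis of residual-based statistics. \emph{Rev Econ Stat}, 94:88--99.

Bang, H. and Robins, J. M. (2005). Doubly robust estimation in missing data and causal inference models. \emph{Biometrics}, 61:962--973.

Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann Probab}, 36:1584--1610.

Chen, X., Hu, L., and Li, F. (2024). A flexible Bayesian g-formula for causal survival analyses with time-dependent confounding. arXiv:2402.02306.

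Efron, B. (1967). The two sample problem with censored data. \emph{Proc Fifth Berkeley Symp}, 4:831--853.

Giegrich, M., Oomen, R., and Reisinger, C. (2023). $K$-nearest-neighbor resampling for off-policy evaluation in stochastic control. arXiv:2306.04836.

Hern\'an, M. A., Brumback, B., and Robins, J. M. (2000). Marginal structural models to estimate the causal effect of zidovudine on the survival of HIV-positive men. \emph{Epidemiology}, 11:561--570.

Hsu, C.-H. and Taylor, J. M. G. (2009). Nonparametric comparison of two survival functions with dependent censoring via nonparametric multiple imputation. \emph{Stat Med}, 28:462--475.

Jiang, T., Yu, M., Zhao, Y.-Q., Small, D., and Yu, R. (2026). Matching-based evaluation for dynamic treatment regimes. arXiv:2612.16068.

Karim, M. E. (2026). Best for which estimand? A known-truth benchmark of longitudinal-matching and target-trial-emulation methods for time-varying treatments. arXiv:2608.04414.

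Lechner, M. (2004). Sequential matching estimation of dynamic causal models. IZA Discussion Paper 1042.

Li, Y. P., Propert, K. J., and Rosenbaum, P. R. (2001). Balanced risk set matching. \emph{J Am Stat Assoc}, 96:870--882.

Lin, Z., Ding, P., and Han, F. (2023). Estimation based on nearest neighbor matching: from density ratio to average treatment effect. \emph{Econometrica}, 91:2187--2217.

Lu, B. (2005). Propensity score matching with time-dependent covariates. \emph{Biometrics}, 61:721--728.

Malani, H. M. (1995). A modification of the redistribution to the right algorithm using disease markers. \emph{Biometrika}, 82:515--526.

Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Math Modelling}, 7:1393--1512.

Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In \emph{AIDS Epidemiology: Methodological Issues}, 297--331. Birkh\"auser.

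Rosenbaum, P. R. and Rubin, D. B. (1983). The central role of the propensity score in observational studies for causal effects. \emph{Biometrika}, 70:41--55.

Thomas, L. E., Yang, S., Wojdyla, D., and Schaubel, D. E. (2020). Matching with time-dependent treatments: a review and look forward. \emph{Stat Med}, 39:2350--2370.

Wang, T., Zhao, H., Yang, S., Tang, S., Cui, Z., Li, L., and Faries, D. E. (2019). Propensity score matching for estimating a marginal hazard ratio. arXiv:1911.12430.
\par}

\appendix
\section*{APPENDIX}

\section{Conventions and Lemmas}

In Sections A--C the data come from $P_{\theta_n}$ and are matched on the true scores $b_t(\theta_n)$, for an arbitrary deterministic sequence $\theta_n\to\theta_0$. Known scores are the case of a fixed law, for which no parametric model is used. All scores lie in a fixed bounded interval, and constants $C$ do not depend on $n$ or $\theta_n$.

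An event is \emph{negligible} if its probability is $O(n^{-p})$ for every $p$. We write $X\prec x_n$ if $\|X\|_p=O(n^\eta x_n)$ for all $p\ge1$ and $\eta>0$. All variables to which we apply this notation are bounded by a power of $n$, so it means that $|X|\le n^\eta x_n$ off a negligible event. The relation is preserved by sums, products and conditional expectations. Let $\nabla_kF$ be $F$ minus its value with subject $k$ deleted. The Efron--Stein inequality gives $\var F\le\sum_k\E(\nabla_kF)^2$.

\paragraph{The graph.}
Let $\delta=(\log n)^2/n$. For each visit and regime, cut the range of $b_t$ into intervals $I$, called cells, with $P(J_t=1,b_t\in I)\in[\delta,2\delta]$. At the first visit $b_1^0=-b_1^1$, and we use the same cells for both regimes. Later a subject is at risk in at most one regime. Join two subjects by an edge of \emph{color} $t$ if they occupy visit-$t$ cells of one regime that are at most two positions apart.

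By Chernoff's bound, off a negligible event every cell has at least $M+2$ donors and at most $C(\log n)^2$ subjects. Every leaver is then matched within its own or an adjacent cell. The \emph{localized} procedure imposes this restriction, and drops the weight of a leaver with fewer than $M$ donors in these cells. It agrees with the original procedure off a negligible event, so we may use either.

In the localized procedure, $Z_{t,j}$ is determined by the scores and decisions of $j$ and its color-$t$ neighbors, and by those neighbors' weights at visit $t-1$. By induction, deleting other subjects changes $w_{t,j}$ only if one of them has an \emph{increasing path} to $j$, meaning a path whose colors strictly increase and do not exceed $t$. Graph balls of bounded radius have size $\prec1$, and hence so do all weights.

Call a cycle of distinct subjects \emph{mixed} if it has length at most $2K+2$ and uses at least two colors. Two edges of different colors on one pair count as a mixed cycle.

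\begin{lemma}\label{l:cyc}
(i) The expected number of mixed cycles is $\prec1$.
(ii) If there are increasing paths from $i$ to $j$ and from $j$ to $i$, then either both are the same single edge or their union contains a mixed cycle.
\end{lemma}

\begin{proof}
(i) Let $\mathsf P_{tu}(I,I')$ be the probability that a subject occupies cell $I$ at visit $t$ and cell $I'$ at visit $u$. Row and column sums are at most $2\delta$, so the operator norm is at most $2\delta$. For $t<u$, Assumption 4(i) gives $\mathsf P_{tu}(I,I')\le C\delta|I'|$. Hence the Frobenius norm satisfies
\[
\|\mathsf P_{tu}\|_F^2\le\sum_{I'}C\delta|I'|\sum_I\mathsf P_{tu}(I,I')\le C\delta^2 .
\]
Let $\mathsf B_t$ indicate the pairs of visit-$t$ cells that produce an edge; its operator norm is at most 5. The probability that $l$ given subjects form a cycle with colors $t_1,\dots,t_l$ is
\[
\operatorname{tr}(\mathsf P_{t_lt_1}\mathsf B_{t_1}\mathsf P_{t_1t_2}\mathsf B_{t_2}\cdots\mathsf P_{t_{l-1}t_l}\mathsf B_{t_l}).
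\]
A mixed cycle changes color at least twice. Use the Frobenius norm for two such factors and the operator norm for the rest. The trace is at most $C\delta^l$, and $(n\delta)^l\prec1$.

(ii) The union has at most two edges of each color, so any cycle in it is mixed. If it has no cycle, the paths coincide. Their colors then increase in both directions, which forces a single edge.
\end{proof}

Call $\xi_j$ \emph{local} if it is a function of $O_j$ and the records within a bounded graph distance of $j$, with the same rule used in subsamples.

\begin{lemma}\label{l:loc}
Let the $\xi_j$ be local. Suppose that $|\xi_j|\le Bx_j$, also after deleting any one subject, for random $B\prec1$ and $0\le x_j\le1$.
\begin{enumerate}
\item[(i)] $\var(\sum_j\xi_j)\prec1+\E\sum_jx_j^2$.
\item[(ii)] For $F=n^{-1/2}\sum_j(\xi_j-\E\xi_j)$, $\ |\E e^{\mathrm iuF}-e^{-u^2\var(F)/2}|\prec(1+u^4)n^{-1/2}$, uniformly in $u$.
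\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting $k$ changes the sum by at most $2B\sum_jx_j$, with $j$ ranging over a ball around $k$. Apply the Cauchy--Schwarz and Efron--Stein inequalities, noting that each $j$ lies in $\prec1$ such balls.

(ii) Write $F=\sum_id_i$, with martingale differences
\[
d_i=\E(\nabla_iF\mid O_1,\dots,O_i)-\E(\nabla_iF\mid O_1,\dots,O_{i-1})\prec n^{-1/2}.
\]
Let $q_i=\E(d_i^2\mid O_1,\dots,O_{i-1})$. For $k<i$, replace $O_k$ by an independent copy. This changes $\nabla_iF$ only if $i$ is within a bounded distance of $k$ before or after the replacement. Given everything except $O_i$, that event has probability $\prec1/n$. So $q_i$ changes by $\prec n^{-2}$, and the Efron--Stein inequality gives $\var(q_i)\prec n^{-3}$. With $F_i=d_1+\dots+d_i$, Taylor expansion yields
\[
|\E e^{\mathrm iuF_i}-e^{-u^2\E q_i/2}\,\E e^{\mathrm iuF_{i-1}}|
\le u^2\E|q_i-\E q_i|+|u|^3\E|d_i|^3+u^4(\E q_i)^2\prec(1+u^4)n^{-3/2}.
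\]
Sum over $i$.
\end{proof}

The next lemma has no logarithmic losses, which is what lets us dispense with smoothness of $m_t$. For bounded $g$, define the matching discrepancy
\[
\mathcal D_t(g)=\sum_jZ_{t,j}g(b_{t,j})-\sum_iD^-_{t,i}w_{t-1,i}g(b_{t,i}).
\]

\begin{lemma}\label{l:free}
Every moment of $w_{t,1}$ and $Z_{t,1}$ is bounded in $n$. There is a finite $p$ such that $n^{-1}\var\mathcal D_t(g)\le C\|J_tg(b_t)\|_p^2+o(1)$, uniformly over $g$ with a common bound. For fixed Lipschitz $g$, $\mathcal D_t(g)\prec1$.
\end{lemma}

\begin{proof}
In one regime, \emph{link} two subjects at risk at visit $t$ if at most $M$ donors lie strictly between their scores. Let $\mathsf A_t$ be the link matrix, with ones on the diagonal, and $\mathsf A=\sum_t\mathsf A_t$. Let $l_k$ count the subjects within two visit-$t$ links of $k$. Given the histories $H_t$, subjects at risk are donors independently with probability at least $\underline c$. So $l_k$ has negative binomial tails and bounded moments. For any random vector $x\ge0$, H\"older's inequality gives $\sum_j(\mathsf A_tx)_j^p\le\sum_kl_k^px_k^p$. In the norms $\|x\|_p=(n^{-1}\E\sum_jx_j^p)^{1/p}$, therefore,
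\begin{equation}\label{link}
\|\mathsf Ax\|_p\le C_p\|x\|_{2p}.
\end{equation}

Matches follow links, even after deleting one subject. Hence $Z_{t,j}\le w_{t,j}\le(\mathsf A^K\mathbf 1)_j$, which proves the first claim. Put $x_j=J_{t,j}|g(b_{t,j})|$. Leaver $i$ contributes at most $z_i=2(\mathsf A^K\mathbf 1)_i(\mathsf Ax)_i$ in absolute value to $\mathcal D_t(g)$, before or after a deletion. Deleting $k$ affects only leavers within $K+1$ links, so $|\nabla_k\mathcal D_t(g)|\le2(\mathsf A^{K+1}z)_k$. The second claim follows from \eqref{link} and the Efron--Stein inequality. For the third, each cell holds weight $\prec1$, this weight moves at most to an adjacent cell, and the cell lengths have bounded sum.
\end{proof}

\begin{lemma}\label{l:cont}
Let $Y_n$ be uniformly bounded functions of $O$ that converge in probability to $Y$. The density of $\E_{\theta_n}\{J_tY_n;\,b_t(\theta_n)\in\cdot\}$ converges in $L^1$ to its counterpart for $(\theta_0,Y)$. Moreover, if $g_n\to g$ in $L^1$ and $|g_n|\le C\nu_{t,\theta_n}$, then
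\[
J_t\,(g_n/\nu_{t,\theta_n})\{b_t(\theta_n)\}\to J_t\,(g/\nu_{t,\theta_0})\{b_t(\theta_0)\}\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
For one record, $P_{\theta_n}\to P_{\theta_0}$ in total variation, so we may replace the law by $P_{\theta_0}$ and $Y_n$ by $Y$. For a fixed law this proves the first claim. Otherwise, condition as in Assumption 5. Then $b_t(\theta)$ is affine in the distinguished coordinate, with coefficients continuous in $\theta$ and nonzero slope. Translation and dilation are continuous in $L^1$, and dominated convergence gives the first claim.

In particular $\nu_{t,\theta_n}\to\nu_{t,\theta_0}$ in $L^1$, so the ratios converge in $\nu_{t,\theta_0}$-measure. The score of a subject at risk has density at most $C\nu_{t,\theta_n}\le C$. We may thus replace the ratio by its limit. Approximating that limit in $L^1$ by continuous functions then lets us replace $b_t(\theta_n)$ by $b_t(\theta_0)$.
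\end{proof}

By backward induction, $m_t(b_t)$, $V$, $\varepsilon_t$, $\varphi$ and $r_t(b_t)$ therefore converge boundedly in probability to their values at $\theta_0$.

By \eqref{key}, the measure $\E(D_t^-/\pi_{t-1};\,b_t\in\cdot)$ has density $\rho_t(b)=e^{-b}\nu_t(b)$. Starting from $\gamma_0=1$, let $\rho_t^{(2)}$ be the density of $\E(D_t^-\gamma_{t-1};\,b_t\in\cdot)$, and define
\[
v_t(b)=\frac1M\Big\{\frac{e^{-2b}}2+\frac{\rho^{(2)}_t(b)}{\nu_t(b)}\Big\},\qquad
\bar v_t=\sum_{u\le t}D_u^+v_u(b_u),\qquad\gamma_t=R_t(\pi_t^{-2}+\bar v_t).
\]
These quantities are bounded, and they also converge by Lemma \ref{l:cont}.

\begin{lemma}\label{l:mom}
For subject 1, put $\widetilde Z_t=Z_{t,1}-D_t^+s_t$. In $L^1$,
\[
\E(\widetilde Z_t\mid O_1)\to0,\qquad
\E(\widetilde Z_t\widetilde Z_u\mid O_1)-I(t=u)D_t^+v_t(b_t)\to0,\qquad
\E(w_{t,1}^2\mid O_1)-\gamma_t\to0.
\]
\end{lemma}

\begin{proof}
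Use induction on $t$. Let $\mathcal G$ be generated by $O_1$ and the pasts $H_t^-$ of all subjects, and suppose that subject 1 is a donor at $b$. Rescale scores by $x\mapsto n(x-b)$ and consider the window $[-L,L]$. Given $\mathcal G$, the other subjects are independent, and each falls in the window with probability $O(1/n)$.

For an interval $B$ in the window and $k=1,2$, consider
\[
\sum_{i\ge2}P(i\text{ is a donor in }B\mid\mathcal G),\qquad
\sum_{i\ge2}w_{t-1,i}^k\,P(i\text{ is a leaver in }B\mid\mathcal G).
\]
Deleting subject 1 changes these sums by $\prec1/n$. For fixed $b$ they then have variance $\prec1/n$, by Lemma \ref{l:loc}(i). By the induction hypothesis, their means are within $o(1)$ of $n$ times the integrals of $\nu_t$, $\rho_t$ and $\rho_t^{(2)}$ over $b+B/n$, uniformly in $b$. Translation is uniformly continuous on the $L^1$-convergent sequences of Lemma \ref{l:cont}, and $b$ has a bounded density. The three sums therefore equal
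\[
\nu_t(b)|B|,\qquad\rho_t(b)|B|,\qquad\rho_t^{(2)}(b)|B|
\]
up to $o_p(1)$. By monotonicity this is uniform over intervals $B$. Also $1/\nu_t(b)=O_p(1)$.

By the Poisson limit theorem, the donors in the window are asymptotically a Poisson process of rate $\nu_t(b)$. Let $x_-<0<x_+$ be the positions of the $M$th donors on either side. A leaver is matched to subject 1 exactly when it falls in $B=(x_-/2,x_+/2)$. Suppose that $x_\pm$ lie in the window, and condition also on the identities and positions of the donors there. The other subjects remain independent, and their probabilities of leaving in $B$ change by factors $1+O(1/n)$. So $MZ_{t,1}$ has conditional mean $\rho_t(b)|B|+o_p(1)$ and conditional variance $\rho_t^{(2)}(b)|B|+o_p(1)$.

Let $n\to\infty$ and then $L\to\infty$; Lemma \ref{l:free} controls the event that $x_-$ or $x_+$ lies outside the window. The limit law of $2\nu_t(b)|B|$ is gamma with mean and variance $2M$. Hence
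\[
\E(\widetilde Z_t\mid\mathcal G)\to0,\qquad\E(\widetilde Z_t^2\mid\mathcal G)-D_t^+v_t(b_t)\to0
\]
in probability, and in every $L^p$ by Lemma \ref{l:free}. For $u<t$, $\widetilde Z_u$ is $\mathcal G$-measurable, which gives the cross moments. The identity $w_{t,1}=R_t(\pi_t^{-1}+\sum_{u\le t}\widetilde Z_u)$ completes the induction.
\end{proof}

\section{Proof of the bias bound in Theorem \ref{t:clt}(i)}

Let $\widehat\mu_t(f)=n^{-1}\sum_jw_{t,j}f(O_j)$ and $B_t=\sup_{|f|\le1}|\E\widehat\mu_t(f)-\E(R_tf/\pi_t)|$, so that $B_0=0$. We show that $B_t\le B_{t-1}+O(n^{-2/3+\eta})$. Fix $|f|\le1$, and let $\bar f_1$ be the mean of $f$ over the visit-$t$ matches of subject 1. Then
\[
\E\widehat\mu_t(f)=\E\widehat\mu_{t-1}(R_tf)+\E(D^-_{t,1}w_{t-1,1}\bar f_1).
\]

\paragraph{Separating the weight from the matches.}
Condition on $O_1$, a leaver, and use the localized procedure. Let $O_2',\dots,O_n'$ be an independent sample. Let $\Sigma$ be the set of $k\ge2$ for which $O_k$ or $O_k'$ is a color-$t$ neighbor of $O_1$. Exchange $O_k$ and $O_k'$ for $k\in\Sigma$. This preserves $\Sigma$ and the joint law of the two samples. After the exchange, $\bar f_1$ is a function of $O_1$ and the original primed sample alone.

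Before the exchange, deleting $\Sigma$ changes $w_{t-1,1}$ only if some $k\in\Sigma$ has an increasing path to 1 with colors below $t$. If $O_k$ is a color-$t$ neighbor of $O_1$, then subject 1 lies on a mixed cycle. This has unconditional probability $\prec1/n$, by Lemma \ref{l:cyc} and exchangeability. If instead $O_k'$ is the neighbor, independence gives probability $\prec\delta$. By symmetry the same bounds hold after the exchange. The two samples agree outside $\Sigma$, so the exchange alters $w_{t-1,1}$ with probability $\prec1/n$.

Let $\mathcal Kf(x)$ be the expected mean of $f$ over the $M$ donors nearest to $x$ in a sample of size $n-1$. We have shown that
\[
\E\widehat\mu_t(f)-\E\widehat\mu_{t-1}\{R_tf+D_t^-\mathcal Kf(b_t)\}\prec1/n .
\]
The function in braces is bounded by one. Up to an error $B_{t-1}$, the second term is therefore $\E(R_tf/\pi_{t-1})+\int\rho_t\,\mathcal Kf$. It remains to compare $\int\rho_t\,\mathcal Kf$ with $\E(D_t^+s_tf)$.

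\paragraph{A one-dimensional estimate.}
Drop the index $t$, and write $\nu(b,y)=\int_b^y\nu$. Let $\Psi(p)=P\{\mathrm{Bin}(n-2,p)<M\}$. Then $\int_0^1\Psi=M/(n-1)$, and $\Psi(p)$ is smaller than any power of $1/n$ for $p>\delta$. Up to a negligible error, the difference to be bounded is at most $\int\nu(b)|z(b)-e^{-b}|\,\de b$, where
\[
z(b)=\frac{n-1}M\int\rho(x)\,\Psi\{\nu(x-|x-b|,x+|x-b|)\}\,\de x .
\]
We treat the part $x>b$; the other is symmetric. Substituting $y=2x-b$ turns it into
\[
\frac{n-1}{2M}\int_b^\infty\rho(x)\,\Psi\{\nu(b,y)\}\,\de y,\qquad x=\frac{b+y}2.
\]
With $e^{-b}\nu(y)$ in place of $\rho(x)$, this equals $e^{-b}/2$ up to a negligible error, unless $\nu(b,\infty)\le\delta$. The exceptional $b$ contribute $O(\delta)$. So it suffices to bound
\begin{equation}\label{oned}
n\iint_{b<y,\ \nu(b,y)\le\delta}\nu(b)\,|e^{-x}\nu(x)-e^{-b}\nu(y)|\,\de y\,\de b .
\end{equation}

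Let $\lambda=n^{-1/3}$, and first take $y>b+\lambda$. The integral over $y$ is $O(\delta)$, and $b$ must satisfy $\nu(b,b+\lambda)\le\delta$. Within any interval of length $\lambda$, such $b$ have $\nu$-mass at most $\delta$. This part of \eqref{oned} is $O(n\delta^2/\lambda)$.

Now take $y\le b+\lambda$. Let $\mathcal T$ be the variation measure of $\nu^{1/2}$ plus Lebesgue measure on a large bounded interval. Its mass is at most $C$, and
\[
|e^{-x}\nu(x)-e^{-b}\nu(y)|\le C\,\mathcal T([b,y])\,\{\nu(x)^{1/2}+\nu(y)^{1/2}\}.
\]
Write $\mathcal T([b,y])$ as an integral over $u\in[b,y]$, and integrate over $u$ last. For fixed $u$, the admissible $b$ have $\nu$-mass at most $\delta$. For fixed $b$, the Cauchy--Schwarz inequality bounds the integral of the braces over admissible $y$ by $C(\lambda\delta)^{1/2}$. This part of \eqref{oned} is $O\{n\delta(\lambda\delta)^{1/2}\}$. Both parts are $\prec n^{-2/3}$. \qed

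\section{Proofs for Theorems \ref{t:clt}(ii) and \ref{t:cost}}

Let $g=g_n$ be uniformly bounded functions of $O$ that converge in probability. We prove that
\begin{equation}\label{varlim}
\var\Big\{n^{1/2}\widehat\psi+n^{-1/2}\sum_jg(O_j)\Big\}=\var(\varphi^0+\varphi^1+g)+\Xi^0+\Xi^1+o(1).
\end{equation}
With $g=0$, Theorem \ref{t:clt}(ii) then follows from part (i) and Lemma \ref{l:loc}(ii).

\paragraph{Decomposition.}
A leaver at visit $t$ has $V=m_t(b_t)$, and a donor has $V=m_t(b_t)+\varepsilon_t$. So in each regime
\[
\sum_j(w_{t,j}-w_{t-1,j})V_j=\sum_jZ_{t,j}\varepsilon_{t,j}+\mathcal D_t(m_t).
\]
Summing over visits and regimes gives
\[
n\widehat\psi=\sum_j\zeta_j+\sum_{a,t}\mathcal D^a_t(m^a_t),\qquad
\zeta_j=\sum_a\Big(V^a_j+\sum_tZ^a_{t,j}\varepsilon^a_{t,j}\Big).
\]
By Lemma \ref{l:cont}, a fixed Lipschitz function of $b_t$ approximates $m_t(b_t)$ among subjects at risk to any given accuracy in $L^p$, for all large $n$. Lemma \ref{l:free} therefore gives $\var\mathcal D_t(m_t)=o(n)$.

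Define $Z^\circ_{t,j}$ like $Z_{t,j}$, but with the leavers' earlier weights computed from the sample without $j$. Define $\zeta_j^\circ$ accordingly. If $\zeta_j\ne\zeta_j^\circ$, then for some $t$ subject $j$ has an increasing path, with colors below $t$, to one of its color-$t$ neighbors. So $j$ lies on a mixed cycle. Lemmas \ref{l:cyc} and \ref{l:loc}(i) give $\var\{\sum_j(\zeta_j-\zeta^\circ_j)\}\prec1$.

For a donor, $Z^\circ_{t,j}$ depends on $O_j$ only through $b_{t,j}$, and $\varepsilon_t$ has mean zero given $b_t$ among donors. By \eqref{aipw}, $\E V^a=\E\varphi^a=\E^af_a$. Hence
\[
\xi_j=\zeta_j^\circ+g(O_j)-\psi-\E g
\]
has mean zero given all other records.

\paragraph{Covariances.}
The same conditional centering holds after another subject is deleted. Consequently
\[
\E(\xi_1\xi_2)=\E(\nabla_2\xi_1\,\nabla_1\xi_2)
=\sum_{a,a',t,u}\E\big(\varepsilon^a_{t,1}\,\varepsilon^{a'}_{u,2}\,\nabla_2Z^{\circ a}_{t,1}\,\nabla_1Z^{\circ a'}_{u,2}\big).
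\]
By Lemma \ref{l:cyc}(i), the probability that subjects 1 and 2 are both within a bounded distance of one mixed cycle is $\prec n^{-2}$. Exclude this event. A nonzero term requires an increasing path from 2 to 1 ending in color $t$, and one from 1 to 2 ending in color $u$. By Lemma \ref{l:cyc}(ii), $t=u$, and the only such path in either direction is the color-$t$ edge between the two subjects.

Thus the terms with $t\ne u$ vanish off the excluded event. For $t=u$, the product of the two differences is unchanged there if all earlier weights are computed without both subjects. After this replacement it depends on the two donors only through their visit-$t$ scores. Its product with $\varepsilon^a_{t,1}\varepsilon^{a'}_{t,2}$ then has mean exactly zero. We conclude that $\E(\xi_1\xi_2)\prec n^{-2}$.

The left side of \eqref{varlim} is therefore $\E\xi_1^2+o(1)$. Since $\zeta_1=\sum_a(\varphi^a+\sum_t\widetilde Z^a_t\varepsilon_t^a)$, Lemma \ref{l:mom} shows that it equals
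\[
\var(\varphi^0+\varphi^1+g)+\sum_{a,t}\E\{v^a_t(b^a_t)(\varepsilon^a_t)^2\}+o(1).
\]

\paragraph{Evaluating the last sum.}
For a bounded function $r$ of $b_t$, we have $\E(D_t^+s_t^2r)=\E^a\{s_t(1-e_t)r\}$ and $\E(D_t^-\pi_{t-1}^{-2}r)=\E^a(s_te_tr)$. The definition of $v_t$ then gives
\begin{equation}\label{dual}
\E(D_t^+v_tr)=\frac1{2M}\E^a\{s_t(1+e_t)r\}+\frac1M\E(D_t^-\bar v_{t-1}r).
\end{equation}
Take $r=r_t$ and sum over $t$. By the definition of $r_t$, the left side becomes $\sum_t\E(v_t\varepsilon_t^2)+M^{-1}\sum_u\E(D_u^-\bar v_{u-1}r_u)$. The terms with $\bar v$ cancel, leaving $\sum_t\E(v_t\varepsilon_t^2)=\Xi^a$. This proves \eqref{varlim}. \qed

\paragraph{Proof of Theorem \ref{t:cost}.}
Lemmas \ref{l:loc}(i) and \ref{l:mom} give convergence to $\kappa_M=\E\gamma_K=\kappa+\E(R_K\bar v_K)$. By \eqref{dual} with $r=1$,
\[
\E(R_t\bar v_t)-\E(R_{t-1}\bar v_{t-1})
=\frac1{2M}\E^a\{s_t(1+e_t)\}-\Big(1-\frac1M\Big)\E(D_t^-\bar v_{t-1})\le\frac1M\E^as_t .
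\]
Sum over $t$ and use $\sum_t\E^as_t=\E^a(1/\pi_K)-1=\kappa-1$. This gives the bounds and the formula for $M=1$.

Now let $0\le f\le1$, and suppose that $r_u\le m_u-m_u^2$ for all $u>t$. Then $V^2+\sum_{u>t}D_u^-r_u\le V$ on $\{D_t^+=1\}$, so $r_t\le m_t-m_t^2$. By backward induction every $r_t\le1/4$, and the bound on $\Xi^a$ follows. \qed

\section{Proof for Theorem \ref{t:est}}

Fix $L$ and consider the grid points $\theta=\theta_0+n^{-1/2}h$ with $|h|\le L$. There are $n^{o(1)}$ of them. The likelihood ratio of the sample has a bounded second moment, so $P_{\theta_0}(\mathcal E)\le CP_\theta(\mathcal E)^{1/2}$ for every event $\mathcal E$. Since $n^{1/2}(\widetilde\theta-\theta_0)$ is tight, a union bound gives the following principle.
\begin{quote}
\emph{Transfer.} If, for each $L$, events $\mathcal E_\theta$ satisfy $\max_{|h|\le L}P_\theta(\mathcal E_\theta)=O(n^{-\eta})$ for some $\eta>0$, then $P_{\theta_0}(\mathcal E_{\widetilde\theta})\to0$.
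\end{quote}

Put $F_\theta=n^{1/2}\{\widehat\psi(\theta)-\psi\}$ and $S_\theta=n^{-1/2}\sum_j\dot\ell(O_j;\theta)$. The log likelihood is concave, and its terms have bounded derivatives. Hoeffding's inequality and Taylor expansion show that, off a negligible event,
\begin{equation}\label{lan}
n^{1/2}(\widehat\theta-\theta)=\I^{-1}S_\theta+O(n^{-1/3}),\qquad
\log\frac{\de P^n_{\theta_0}}{\de P^n_\theta}=-h^\T S_\theta-\tfrac12h^\T\I h+O(n^{-1/3}).
\end{equation}

Equation \eqref{varlim} holds along every sequence $\theta_n\to\theta_0$. So under $P_\theta$ the covariance matrix of $(F_\theta,S_\theta)$ converges, uniformly in $h$, to the matrix with blocks $\sigma^2$, $c$ and $\I$. By Theorem \ref{t:clt}(i) and Lemma \ref{l:loc}(ii), the characteristic function of this vector at $(u,v)$ differs by $\prec(1+|u|+|v|)^4n^{-1/6}$ from that of the centered normal law with the same covariance.

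Choose smooth functions $0\le\chi_-\le\chi_+\le1$ on $\mathbb R^d$, with each derivative bounded by a power of $1/\alpha_n$, as follows. The function $\chi_-$ is one on the centered cube of side $\alpha_n(1-2\alpha_n)$ and zero outside that of side $\alpha_n(1-\alpha_n)$. For $\chi_+$ the two sides are $\alpha_n(1+\alpha_n)$ and $\alpha_n(1+2\alpha_n)$. Their Fourier transforms satisfy $\int|\widehat\chi_\pm(v)|(1+|v|)^4\de v=n^{o(1)}$. By Fourier inversion, replacing $(F_\theta,S_\theta)$ by its normal approximation in the next display costs $n^{-1/6+o(1)}=o(\alpha_n^d)$. The limiting normal law of $F_\theta$ given $S_\theta=0$ is $\N(0,\widetilde\sigma^2)$. Hence, uniformly in $h$,
\begin{equation}\label{box}
\E_\theta\{e^{\mathrm iuF_\theta}\chi_\pm(\I^{-1}S_\theta)\}
=\alpha_n^d\,\frac{(\det\I)^{1/2}}{(2\pi)^{d/2}}\,\{e^{-u^2\widetilde\sigma^2/2}+o(1)\}.
\end{equation}

By \eqref{lan}, off a negligible event $I(\widetilde\theta=\theta)$ lies between $\chi_-(\I^{-1}S_\theta)$ and $\chi_+(\I^{-1}S_\theta)$. Their expected difference is $o(\alpha_n^d)$, by \eqref{box} with $u=0$. On $\{\widetilde\theta=\theta\}$ we have $S_\theta=O(\alpha_n)$, so the likelihood ratio is $e^{-h^\T\I h/2}\{1+o(1)\}$. Summing over the grid gives a Riemann sum, and
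\[
\E_{\theta_0}\big\{e^{\mathrm iuF_{\widetilde\theta}};\ n^{1/2}|\widetilde\theta-\theta_0|\le L\big\}
\to e^{-u^2\widetilde\sigma^2/2}\int_{|h|\le L}\frac{(\det\I)^{1/2}}{(2\pi)^{d/2}}\,e^{-h^\T\I h/2}\,\de h .
\]
Let $L\to\infty$. \qed

\section{Proof for Theorem \ref{t:cox}}

We work under $P_\theta$ with the true scores. Every exceptional event below has probability $O(n^{-\eta})$ for some $\eta>0$, so the transfer principle covers estimated scores.

By Theorem \ref{t:clt}(i) and Lemma \ref{l:loc}(i), $\widehat y_a(u)$ and $\widehat N_a(u)$ have mean squared error $\prec1/n$, uniformly in $u$. Being monotone, they are uniformly consistent. The function $G$ decreases strictly from $N_1(\tau)>0$ to $-N_0(\tau)<0$. Integration by parts shows that $G_n$ and $G_n'$ converge locally uniformly in probability to $G$ and $G'$. Hence $\widehat\beta$ is consistent, and $\widehat\beta-\beta_0=\{A_0+o_p(1)\}^{-1}G_n(\beta_0)$.

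At $\beta_0$ we have $\sum_a(a-\widehat Q)e^{\beta_0a}\widehat y_a=0$. For the functions \eqref{fa}, which have $\psi=0$, it follows that
\[
G_n(\beta_0)=\widehat\psi-\int_0^\tau(\widehat Q-Q)\,\de\mathcal M,\qquad
\de\mathcal M=\sum_a(\de\widehat N_a-e^{\beta_0a}\widehat y_a\,\de\Lambda_0).
\]
By Theorems \ref{t:clt} and \ref{t:est}, it suffices to show that the integral is $o_p(n^{-1/2})$.

Cut $[0,\tau)$ into $L_n=\lceil n^{2/3}\rceil$ intervals $I_k=[u_k,u_{k+1})$ with $P^a(U\in I_k)\le2/L_n$ for both $a$. Off a negligible event, $\widehat y_a$ varies by $\prec1/L_n$ on each interval. So does $\widehat Q-Q$, provided that $\widehat y_a(\tau)\ge y_a(\tau)/2$. The total variation of $\mathcal M$ is bounded. Up to an error $\prec n^{-2/3}$ on this event, the integral is therefore
\begin{equation}\label{rem}
\sum_k(\widehat Q-Q)(u_k)\,\mathcal M(I_k).
\end{equation}

Here $\mathcal M(I_k)=\sum_a\widehat\mu^a(g_{a,k})$, with $g_{a,k}=\Delta I(U\in I_k)-e^{\beta_0a}\int_{I_k}I(U\ge u)\,\de\Lambda_0(u)$. These functions satisfy
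\[
\sum_a\E^ag_{a,k}=0,\qquad\E(R^a_Kg_{a,k}^2)\le C/L_n,\qquad\sum_k|g_{a,k}|\le C.
\]
Lemma \ref{l:loc}(i) gives $\var\mathcal M(I_k)\prec1/(nL_n)$. Theorem \ref{t:clt}(i), applied to $\sum_k\pm g_{a,k}$, gives $\sum_k|\E\mathcal M(I_k)|\prec n^{-2/3}$. Also $|\widehat Q-Q|\le C\sum_a|\widehat y_a-y_a|$. By the Cauchy--Schwarz inequality, the mean absolute value of \eqref{rem} is
\[
\prec n^{-1/2}\{(L_n/n)^{1/2}+n^{-2/3}\}\prec n^{-2/3}.
\]
Markov's inequality completes the proof. \qed

\section{Proof for Theorem \ref{t:var}}

Again we work under $P_\theta$ and use the transfer principle. Define $m_t^*$, $V^*$ and $\zeta_j^*$ like their estimates, with population means over bins in place of sample means. Bins with donor probability below $n^{-1/2}$ hold a fraction $\prec n^{-3/10}$ of the sample. In every other bin, off a negligible event, donors make up at least a fixed fraction of those at risk, and their mean of $V^*$ has error $\prec n^{-1/4}$. Backward induction gives
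\[
n^{-1}\sum_jJ_{t,j}\,|\widehat m_t-m_t^*|(b_{t,j})\prec n^{-1/4}.
\]
The weights are $\prec1$, so the first two sample moments of $(\widehat\zeta_j,\dot\ell_j)$ and $(\zeta^*_j,\dot\ell_j)$ differ by $\prec n^{-1/4}$. The latter moments have variance $\prec1/n$ by Lemma \ref{l:loc}(i).

Averaging over bins converges to the identity uniformly on compact subsets of $L^1$. Lemma \ref{l:cont} and backward induction then give $J_t(m_t^*-m_t)(b_t)\to0$ in probability. By Lemma \ref{l:free}, $\zeta_1^*-\zeta_1\to0$ in $L^2$. By Lemma \ref{l:mom} and Section C, the covariance matrix of $(\zeta_1,\dot\ell_1)$ converges to the matrix with blocks $\sigma^2$, $c$ and $\I$. Chebyshev's inequality now shows that $\widehat\sigma^2$ is within any fixed distance of its stated limit, except with probability $O(n^{-\eta})$ for some $\eta>0$.

For the hazard ratio, the uniform consistency in Section E and integration by parts give $\|\widehat f_a-f_a\|_\infty\to0$ and $\widehat A_0\to A_0$ in probability. The quantity $\widehat\sigma$ is a seminorm in $(f_0,f_1)$, bounded by
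\[
C\max_a\|f_a\|_\infty\Big\{n^{-1}\sum_j\Big(1+\sum_{a,t}Z^a_{t,j}\Big)^2\Big\}^{1/2}.
\]
The last factor is $O_p(1)$ by Lemmas \ref{l:loc}(i) and \ref{l:free} and the transfer principle. Replacing $f_a$ by $\widehat f_a$ therefore does not change the limit, and coverage follows from Slutsky's theorem. \qed

\end{document}
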